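\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}

\title{On the mean-field limit of Integrate-and-Fire networks\\
with deterministic firing and arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deriving Integrate-and-Fire population equations from networks with a general
connectivity was raised as an open problem by Jabin, Poyato and Soler. Jabin
and Zhou solved it when neurons fire at random, with a bounded rate. We treat
neurons whose firing is determined by their potential, with instantaneous or
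delayed synapses of both signs.

Our main result concerns superlinear drifts, such as those of the exponential
and quadratic models. We assume only that the weights $w_{ij}$ have bounded
absolute row sums. Then each spike train coincides on $[0,T]$ with an
independent mean-field spike train, outside an event of probability
$O\big(\max_i(\sum_jw_{ij}^2)^{1/2}\big)$. The coupling may be arbitrarily
strong, and no relation is required between the degree and the size $n$ of
the network.

For the leaky model with a finite threshold, we prove the limit as long as the
mean-field activity is bounded, for degrees much larger than $\log n$. An
example shows that this order cannot be lowered.
\end{abstract}

\tableofcontents

\section*{Introduction}

Population equations for spiking neurons are obtained by replacing the spikes
that a neuron receives by their average. We study this approximation when the
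graph of connections has no particular structure. The network consists of $n$
neurons, with potentials $V_i$ and spike counts $M_i$, which obey
\begin{equation}\label{eq:network}
\left\{\begin{aligned}
&dV_i(t)=h(V_i(t))\,dt+\sqrt2\,dB_i(t)+dI_i(t),\\
&I_i(t)=\int_0^t\eta_i(s)\,ds+\sum_{j=1}^nw_{ij}M_j(t-d_{ij}),\\
&\text{if }V_i(t^-)=+\infty,\text{ then }V_i(t)=0
 \text{ and }M_i(t)=M_i(t^-)+1.
\end{aligned}\right.
\end{equation}
The $B_i$ are independent Brownian motions, the $\eta_i$ are external currents,
$w_{ij}\in\R$ are the synaptic weights and $d_{ij}\ge0$ are delays, possibly
zero. Counts vanish at negative times. The drift $h$ is superlinear and sends
the potential to $+\infty$ in finite time. The standard examples are the
exponential model \cite{FHVB} and the quadratic model \cite{BL},
\begin{equation}\label{eq:examples}
h(x)=x_L-x+\Delta\,e^{(x-x_T)/\Delta},\qquad h(x)=(x-x_T)^2+h_0.
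\end{equation}
The mean-field prediction is that the neurons are independent, with laws $u_i$
and activities $N_i$ given by
\begin{equation}\label{eq:MF}
\left\{\begin{aligned}
&\partial_tu_i+\partial_x\big((h(x)+J_i(t))u_i\big)-\partial_x^2u_i
 =N_i(t)\delta_0(x),\qquad N_i(t)=\lim_{x\to+\infty}h(x)u_i(t,x),\\
&J_i(t)=\eta_i(t)+\sum_jw_{ij}N_j(t-d_{ij}).
\end{aligned}\right.
\end{equation}
One expects it to be accurate when each neuron receives many weak synapses,
that is, when
\begin{equation}\label{eq:scaling}
\max_i\sum_j|w_{ij}|\le W\qquad\text{and}\qquad
\kappa:=\max_i\Big(\sum_jw_{ij}^2\Big)^{1/2}\ \text{ is small.}
\end{equation}
Since $\max|w_{ij}|\le\kappa\le(W\max|w_{ij}|)^{1/2}$, the second condition
means that all the weights are small. With $K$ synapses of size $1/K$ per
neuron, one has $\kappa=K^{-1/2}$.

The same question arises for the leaky model, in which $h(x)=-x$ and firing
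occurs at a finite threshold $V_F$. The limit is then the nonlinear noisy leaky
Integrate-and-Fire (NNLIF) equation, whose activity can blow up \cite{CCP}. In
both models firing is deterministic: the path of the potential decides when
the neuron fires.

Jabin, Poyato and Soler \cite{JPS} established the mean-field limit for regular
interactions under \eqref{eq:scaling}, with column sums bounded as well. They
listed as an open problem its extension to Integrate-and-Fire models, among
which they mention deterministic spiking at a threshold. Jabin and Zhou
\cite{JZ} treated the soft threshold, where a neuron fires at a bounded
Lipschitz rate depending on its potential, and they point out that their
analysis needs this softness. Dense networks with a soft threshold are studied
in \cite{JSZ}.

For deterministic firing, the available results require more structure.
Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT1,DIRT2} consider a finite
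threshold and instantaneous synapses on the complete graph. Inglis and Talay
\cite{IT} allow nonnegative weights with equal row sums, under a condition
similar to $\kappa\to0$, but spikes are transmitted through a smooth kernel.
Gradual transmission is also used in \cite{HPRS}, on the complete graph. Models
of default contagion on networks, in which particles are not reset, are studied
in \cite{NS,GY}. For superlinear drifts, Perthame, Rieutord and Salort
\cite{PRS1,PRS2} proved that the one-population version of \eqref{eq:MF} is
globally well posed. We know of no derivation of that equation from
\eqref{eq:network}, even on the complete graph.

We show that for superlinear drifts, \eqref{eq:scaling} alone implies the
mean-field limit, with an error $O(\kappa)$ for every neuron. For a finite
threshold, \eqref{eq:scaling} is not sufficient, but $\kappa^2\log n\to0$ is,
as long as the mean-field activities are bounded.

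\paragraph{Method of proof.}
Because the graph has loops, the input of a neuron depends on its own noise.
We remove this difficulty by observing only the spikes. Given the past spikes,
the potentials are exactly independent, and the firing intensity of each neuron
is the hazard rate of a one-dimensional explosion time. Descriptions of this
kind are used in modeling and inference, see \cite{PG,PPS,TF}. Our main
estimate is that, for a superlinear drift, this hazard rate depends in a
Lipschitz way on the \emph{integrated} input. The Poisson coupling used for
Hawkes processes \cite{BM,DFH} then becomes available.

Two techniques are taken from \cite{PRS2}. The first is a cutoff with small
slope, which bounds the number of spikes by an arbitrarily small multiple of
the input. The second is the comparison of the density with $1/h$, with
constants that depend on the current only through its $L^1$ norm. We need the
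first one after a stopping time, and the second one in $BV$ instead of
$L^\infty$.

\paragraph{Organization of the paper.}
Section~\ref{sec:results} contains the statements. Section~\ref{sec:one} deals
with a single neuron. The limit is proved in Section~\ref{sec:limit} for
superlinear drifts and in Section~\ref{sec:LIF} for a finite threshold.
Appendix~\ref{app} contains the estimates on a truncated equation.

%======================================================================
\section{Assumptions, definitions and main results}\label{sec:results}

Except when we consider a finite threshold, we assume that $h\in C^\infty(\R)$,
that $h(x)\to+\infty$ as $|x|\to\infty$, and that for some $x_1>0$
\begin{equation}\label{eq:H}
\begin{cases}
h(x)>0\ \text{ and }\ xh'(x)\ge0\ \text{ for }|x|\ge x_1,\qquad
\displaystyle\int_{x_1}^\infty\frac{dx}{h(x)}<\infty,\\[8pt]
\ell:=h'/h\ \text{ satisfies }\ \ell',\ell''\in L^1(\{|x|\ge x_1\}).
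\end{cases}
\end{equation}
This covers \eqref{eq:examples} and all nonconstant polynomials of even degree
with a positive leading coefficient. Other finite reset potentials and other
constant noise intensities reduce to \eqref{eq:network} by an affine change of
variable.

We fix a smooth function $H>0$ equal to $h$ for $|x|\ge x_1$. We write $\TV$
for the total variation of a function, and $\|f\|_{BV}=\sup|f|+\TV(f)$. This
norm is submultiplicative. For $A>0$, let $\mathcal P_A$ be the set of
probability measures
\[
\nu=\nu^c+u^0(x)\,dx,\qquad \nu^c,u^0\ge0,\qquad
\operatorname{supp}\nu^c\subset[-A,A],\qquad\|Hu^0\|_{BV}\le A.
\]
It contains Dirac masses as well as densities with a tail of order $1/h$. The
$V_i(0)$ are independent, independent of the Brownian motions, and have laws
$\nu_i\in\mathcal P_A$. The currents are deterministic, and we assume that
\[
|\eta_i(t)|\le W,\qquad\sum_j|w_{ij}|\le W\qquad\text{for all }i\text{ and }t.
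\]
We fix $T>0$. Unless stated otherwise, $C$ depends only on $h,A,W,T$. In
particular it does not depend on $n$, on the graph or on the delays. We denote
by $\mathcal L$ the set of $1$-Lipschitz functions from $\R$ to $[-1,1]$.

An \emph{isolated neuron} follows the first and third lines of
\eqref{eq:network} with a deterministic input. A \emph{mean-field solution} is
a family of nonnegative $N_i\in L^1(0,T)$, extended by zero to negative times,
such that the isolated neuron with initial law $\nu_i$ and input
\[
\bar I_i(t)=\int_0^t\eta_i(s)\,ds+\sum_jw_{ij}m_j(t-d_{ij}),
\qquad m_j(t):=\int_0^tN_j(s)\,ds,
\]
has mean spike count $m_i(t)$. We write $u_i(t)$ for the law of its potential.
By It\^o's formula, $(u_i,N_i)$ solves \eqref{eq:MF} in the sense of
distributions. As in \cite{PRS2}, conservation of mass stands for the condition
at $+\infty$.

\begin{prop}[Global well-posedness]\label{prop:wp}
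The network \eqref{eq:network} has almost surely finitely many spikes in
$[0,T]$, and $\E M_i(T)\le C$. There is a unique mean-field solution, and it
satisfies $N_i\le C$.
\end{prop}

Our main result compares the two objects.

\begin{theorem}[Mean-field limit on an arbitrary graph]\label{th:main}
On an extension of the probability space there are independent counting
processes $\bar M_1,\dots,\bar M_n$, where $\bar M_i$ is distributed as the
spike count of the isolated neuron with data $(\nu_i,\bar I_i)$, such that for
every $i$
\begin{equation}\label{eq:main}
\P\big(M_i\not\equiv\bar M_i\text{ on }[0,T]\big)
+\E\sup_{[0,T]}|M_i-\bar M_i|+\E\sup_{[0,T]}|I_i-\bar I_i|\;\le\;C\kappa .
\end{equation}
Moreover, for $t\le T$, for every set $F$ of neurons and all
$\varphi,\varphi_i\in\mathcal L$,
\begin{gather}
\Big|\E\prod_{i\in F}\varphi_i(V_i(t))
-\prod_{i\in F}\langle u_i(t),\varphi_i\rangle\Big|\le C|F|\kappa,
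\label{eq:chaos}\\
\E\Big|\frac1n\sum_{i=1}^n\big(\varphi(V_i(t))
-\langle u_i(t),\varphi\rangle\big)\Big|\le C\kappa+\frac2{\sqrt n}.
\label{eq:empirical}
\end{gather}
\end{theorem}

The order $\kappa$ in \eqref{eq:main} is optimal. Indeed, let $K$ identical
neurons without incoming synapses project onto neuron $i$ with weights $1/K$.
By the central limit theorem, $\E|I_i(T)-\bar I_i(T)|$ is of exact order
$K^{-1/2}=\kappa$.

Suppose that $\nu_i$, $\eta_i$, $d_{ij}$ and $b=\sum_jw_{ij}$ do not depend on
the indices. By uniqueness, \eqref{eq:MF} reduces to one equation with
connectivity $b$. This equation therefore describes every neuron of every graph
with in-degree $K$ and weights $b/K$, up to an error $CK^{-1/2}$. For general
weights there is also a limit equation which does not depend on $n$.

\begin{cor}[Limit equation]\label{cor:limit}
Let $d_{ij}=0$, and let the pairs $(\nu_i,\eta_i)$ belong to a fixed finite
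set. There are a compact metric space $\Xi$, data $(\nu_\xi,\eta_\xi)$ and
signed measures $w_\xi$ on $\Xi$ of total variation at most $W$, for
$\xi\in\Xi$, and a solution $(u_\xi,N_\xi)$ of the first line of \eqref{eq:MF}
with
\[
J_\xi(t)=\eta_\xi(t)+\int_\Xi N_\zeta(t)\,w_\xi(d\zeta),
\]
such that the following holds. Every sequence of networks with $n\to\infty$ and
$\kappa\to0$ has a subsequence along which, for some probability measure
$\omega$ on $\Xi$ and all $t\le T$,
\[
\frac1n\sum_{i=1}^n\delta_{V_i(t)}\longrightarrow
\int_\Xi u_\xi(t)\,\omega(d\xi)\qquad\text{weakly, in probability.}
\]
\end{cor}

We now turn to a finite threshold $V_F>0$. As in \cite{DIRT2}, a spike lowers
the potential by $V_F$:
\begin{equation}\label{eq:LIF}
V_i(t)=V_i(0)-\int_0^tV_i(s)\,ds+\sqrt2B_i(t)+I_i(t)-V_FM_i(t),
\end{equation}
with $I_i$ as in \eqref{eq:network}. One spike may now trigger others at the
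same instant. Such a cascade is resolved as follows. While some potential is at
least $V_F$, one of the neurons concerned, chosen by any rule, fires, and its
undelayed kicks are delivered. The network is defined as long as the number of
spikes is finite. Isolated neurons and mean-field solutions are defined as
above. We denote by $(\bar V_i,\bar M_i)$ the isolated neuron with input
$\bar I_i$ built from $V_i(0)$ and $B_i$. These neurons are independent.

\begin{theorem}[Finite threshold]\label{th:LIF}
Let the $V_i(0)$ be independent, with densities that are $A$-Lipschitz on $\R$
and vanish on $[V_F,\infty)$. Assume that there is a mean-field solution with
$N_i\le A$ on $[0,T]$. Then there are $C,c,\eps_0>0$, depending only on
$V_F,A,W,T$, with the following property. For $0<\eps\le\eps_0$ there is an
event $\Omega_\eps$ with
\[
\P(\Omega_\eps)\ge1-\frac{Cn}{\eps}\,e^{-c\eps^2/\kappa^2},
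\]
on which \eqref{eq:LIF} is defined on $[0,T]$ and
$\max_i\sup_{[0,T]}|I_i-\bar I_i|\le C\eps$. Moreover, for all $i$ and $t\le T$,
\[
\E\Big[\one_{\Omega_\eps}\big(|M_i(t)-\bar M_i(t)|
+|V_i(t)-\bar V_i(t)|\big)\Big]\le C\eps .
\]
\end{theorem}

The limit thus holds when $\kappa^2\log n\to0$, that is, when $K\gg\log n$.
Below this scale it can fail, although the mean-field solution is regular. This
is in contrast with Theorem~\ref{th:main}.

\begin{prop}[The logarithm is needed]\label{prop:counter}
There are $b,T,c>0$ and a smooth initial density, compactly supported in
$(-\infty,V_F)$, such that the following holds. Let $K$ divide $n$, with
$K\to\infty$ and $K\le c\log n$. There are networks \eqref{eq:LIF} with all
in-degrees and out-degrees equal to $K$ and weights $b/K$, and a bounded
mean-field solution which depends neither on $i$ nor on $n$, such that
\[
m_i(T)\le\frac18\qquad\text{and}\qquad
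\liminf_{n\to\infty}\,\min_i\E M_i(T)\ge\frac12 .
\]
\end{prop}

%======================================================================
\section{A single neuron with a prescribed input}\label{sec:one}

\subsection{The law of the firing time}

An \emph{input} is a right-continuous function $I$ of locally bounded variation
with $I(0)=0$. Consider
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^th(X_r)\,dr+\sqrt2B_t+I(t),\qquad X_0\sim\nu.
\end{equation}
The function $X-\sqrt2B-I$ solves an ordinary differential equation, and $h$ is
bounded below. Hence $X$ is uniquely defined up to a time $\tau\in(0,\infty]$,
and tends to $+\infty$ at $\tau$ when $\tau$ is finite. We set
\[
S(t)=\P(\tau>t),\qquad\pi_t=\operatorname{Law}(X_t\,|\,\tau>t),\qquad
p(t)=\limsup_{k\to\infty}k\big(S(t-\tfrac1k)-S(t)\big),\qquad
\lambda(t)=\frac{p(t)}{S(t)}.
\]
The hazard rate $\lambda(t)$ depends only on the restriction of $I$ to $[0,t)$.

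\begin{prop}\label{prop:one}
Let $\nu\in\mathcal P_A$ and $\Lambda>0$. There is $C=C(h,A,T,\Lambda)$ such
that the following holds.
\begin{enumerate}
\item[\rm(i)] If $\sup_{[0,T]}|I|\le\Lambda$, then $S(T)\ge1/C$.
\item[\rm(ii)] If $\TV_{[0,T]}(I)\le\Lambda$, then $S$ is $C$-Lipschitz on
$[0,T]$. In particular $p$ is the density of $\tau$, and $p\le C$ on $(0,T]$.
\item[\rm(iii)] Let $\bar I$ be a $\Lambda$-Lipschitz input, and mark the
associated objects with a bar. Let $I$ be an input such that
$\rho(t):=\sup_{[0,t]}|I-\bar I|\le\Lambda$ for $t\le T$. Then, for $t\le T$
and $\varphi\in\mathcal L$,
\begin{equation}\label{eq:lip}
\int_0^t\big(|p-\bar p|+|\lambda-\bar\lambda|\big)\,dr\le C\int_0^t\rho(r)\,dr,
\qquad|\langle\pi_t-\bar\pi_t,\varphi\rangle|\le C\rho(t).
\end{equation}
\end{enumerate}
\end{prop}

Notice that the constant in (iii) does not involve the variation of $I$.

To avoid boundary terms at infinity, we cap the drift at a large speed $R$. A
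particle which should have exploded then travels at speed $R$, so that its
position records its firing time. Fix a smooth, concave, nondecreasing function
$\psi$ with $\psi(z)=z$ for $z\le\frac12$ and $\psi(z)=1$ for $z\ge2$, and set
\[
h_R=R\,\psi(h/R),\qquad H_R=R\,\psi(H/R).
\]
Let $X^R$ solve \eqref{eq:X} with $h_R$ in place of $h$. Let $x_R$ be the first
point of $[x_1,\infty)$ where $h=2R$, so that $h_R=H_R=R$ on $[x_R,\infty)$.
Since $x/h(x)\le2\int_{x/2}^xdy/h(y)\to0$ as $x\to\infty$, we have $x_R=o(R)$.
The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:record}
Let $t>0$. Almost surely, $X^R_t/R\to(t-\tau)_+$ as $R\to\infty$, and if
$\tau>t$ then $X_t^R=X_t$ for $R$ large.
\end{lemma}

\begin{lemma}\label{lem:BV}
There are $C,L,R_0$, depending only on $h,A,T,\Lambda$, such that for
$R\ge R_0$
\begin{equation}\label{eq:shift}
\Big\|\frac{h_R(\cdot+a)-h_R}{H_R}\Big\|_{BV}\le C|a|
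\qquad\text{for }|a|\le\Lambda .
\end{equation}
Moreover, if $\nu\in\mathcal P_A$ and $I$ is smooth with
$\TV_{[0,T]}(I)\le\Lambda$, then for $0<t\le T$ the density of $X^R_t$ splits
as $u^{\rm s}(t)+u^{\rm r}(t)$, where
\begin{equation}\label{eq:split}
\operatorname{supp}u^{\rm s}(t)\subset[-L,L],\qquad
\|u^{\rm s}(t)\|_{BV}\le Ct^{-1/2},\qquad\|H_Ru^{\rm r}(t)\|_{BV}\le C.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
\emph{The survival probability.} Choose $A'\ge A$ such that
$A\int_{A'}^\infty dx/H\le\frac12$. Then $\nu((-\infty,A'])\ge\frac12$.
Solutions of \eqref{eq:X} with the same noise are ordered, so it is enough to
consider $X_0=A'$. While $X-I$ stays in $(A'-1,A'+1)$, it is the sum of
$A'+\sqrt2B$ and of a term with bounded derivative. By Girsanov's theorem, it
stays there until $T$ with a probability bounded below. This proves (i).

\medskip
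\emph{The bound on the density.} By Lemma~\ref{lem:record}, for
$f\in C_c((0,t))$ extended by zero,
\begin{equation}\label{eq:record}
\E f(\tau)=\lim_{R\to\infty}\E f\big(t-X_t^R/R\big).
\end{equation}
For $R$ large, $y\mapsto f(t-y/R)$ vanishes for $y\le\max(x_R,L+1)$. Beyond
this point, \eqref{eq:split} bounds the density of $X_t^R$ by $C/R$. For smooth
$I$ and $f\ge0$ we obtain $\E f(t-X_t^R/R)\le C\int f$.

A general input is a bounded pointwise limit of smooth inputs with the same
bound on the variation. For fixed $R$ the drift is Lipschitz, so $X_t^R$
converges by Gr\"onwall's lemma and the inequality persists. Thus
$\E f(\tau)\le C\int f$. We freeze $I$ after $T$ and use this with $t=T+1$,
which gives (ii).

\medskip
\emph{The Lipschitz estimate.} Set $e=I-\bar I$ and $J=\bar I'$. The process
$Y=X^R-e$ solves
\[
dY=\big(h_R(Y+e(t))+J(t)\big)\,dt+\sqrt2\,dB,\qquad Y_0\sim\nu .
\]
Let $v(t)$ and $u(t)$ be the densities of $Y_t$ and $\bar X^R_t$. We claim
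that, uniformly in $R\ge R_0$,
\begin{equation}\label{eq:L1}
\|v(t)-u(t)\|_1\le C\rho(t),\qquad
\int_{L+1}^\infty|v(t,y)-u(t,y)|\,dy\le C\int_0^t\rho(r)\,dr .
\end{equation}
We may assume that $J$ and $e$ are smooth. Indeed, mollifying $e$ over past
times preserves the bound $|e|\le\rho$. For fixed $R$, the variables $Y_t$ and
$\bar X_t^R$ converge as the mollification is removed, and both left-hand sides
of \eqref{eq:L1} are lower semicontinuous.

Let $P_{r,t}$ be the transition operators of $Y$, acting on measures. Duhamel's
formula gives
\[
u(t)-v(t)=\int_0^tP_{r,t}\,\Sigma(r)\,dr,\qquad
\Sigma(r)=\partial_y\big[\big(h_R(\cdot+e(r))-h_R\big)u(r)\big].
\]
By Lemma~\ref{lem:BV}, $\Sigma=\Sigma^{\rm s}+\Sigma^{\rm r}$, where
$\Sigma^{\rm s}$ is supported in $[-L,L]$ and
\[
\|\Sigma^{\rm s}(r)\|_1\le Cr^{-1/2}\rho(r),\qquad
\|\Sigma^{\rm r}(r)\|_1\le C\rho(r).
\]
As $P_{r,t}$ is a contraction in $L^1$, the first bound in \eqref{eq:L1}
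follows. Next, apply It\^o's formula to a smooth nonnegative function equal to
$0$ on $(-\infty,L]$ and to $1$ on $[L+1,\infty)$. It shows that
$\P(Y_t\ge L+1\,|\,Y_r=y)\le C(t-r)$ for $y\le L$. Therefore
\[
\int_{L+1}^\infty|v(t)-u(t)|\,dy
\le C\int_0^t\big(1+(t-r)r^{-1/2}\big)\rho(r)\,dr .
\]
The kernel decreases in $r$, with mean $1+\frac43\sqrt t$ over $(0,t)$, and
$\rho$ is nondecreasing. Chebyshev's integral inequality gives the second bound
in \eqref{eq:L1}.

In \eqref{eq:record} we may replace $X^R_t$ by $Y_t$. Taking the supremum over
$|f|\le1$, we get $\int_0^t|p-\bar p|\le C\int_0^t\rho$. This also bounds
$|S(t)-\bar S(t)|$. The estimate on the hazard rates follows from (i), (ii) and
\[
|\lambda-\bar\lambda|\le\frac{|p-\bar p|}{S}+\frac{\bar p\,|S-\bar S|}{S\bar S}.
\]
Finally, let $\varphi\in\mathcal L$ have compact support. Since
$|X_t^R-Y_t|\le\rho(t)$, \eqref{eq:L1} gives
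$|\E\varphi(X^R_t)-\E\varphi(\bar X^R_t)|\le C\rho(t)$. By (ii), $\tau$ and
$\bar\tau$ have no atom at $t$. Letting $R\to\infty$, we obtain
\[
|\langle S(t)\pi_t-\bar S(t)\bar\pi_t,\varphi\rangle|\le C\rho(t).
\]
This extends to all of $\mathcal L$ by dominated convergence. We conclude with
(i) and the bound on $|S-\bar S|$.
\end{proof}

\subsection{The number of spikes and global well-posedness}

The next lemma is a pathwise form of the $L^1$ estimate on the activity in
\cite{PRS2}.

\begin{lemma}\label{lem:count}
For every $\delta>0$ there is $\gamma_\delta$, depending only on $h$ and
$\delta$, with the following property. Let $B$ be a Brownian motion for a
filtration $(\mathcal F_t)$, and let $(V,M)$ be a neuron driven by $B$ and an
adapted input $I$. Let $\sigma\le\sigma'\le T$ be stopping times such that
$M(\sigma')<\infty$, and let $F\in\mathcal F_\sigma$. Then
\[
\E\big[\one_F\big(M(\sigma')-M(\sigma)\big)\big]
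\le(1+\gamma_\delta T)\,\P(F)+\delta\,\E\big[\one_F\TV_{[0,\sigma']}(I)\big].
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ near $+\infty$
and $0\le\chi'\le\delta$. Set $\gamma_\delta=\|h\chi'+\chi''\|_\infty$. At a
spike $\chi(V)$ drops from $1$ to $0$, so $M+\chi(V)$ does not jump. It\^o's
formula between spikes gives
\[
M(\sigma')-M(\sigma)\le1+\gamma_\delta T+\delta\,\TV_{[0,\sigma']}(I)
+\sqrt2\int_\sigma^{\sigma'}\chi'(V)\,dB .
\]
We multiply by $\one_F$ and take expectations.
\end{proof}

From now on we fix $\delta=\frac1{2W}$ and $M^*=2(1+\gamma_\delta T)+T$.

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
\emph{The network.} Let $T_0=0$, and let $T_1<T_2<\dots$ be the times at which
some neuron fires. The network is built on each $[T_k,T_{k+1})$ by solving
\eqref{eq:X}. Set $z_k=\max_i\E M_i(T\wedge T_k)\le k$. Lemma~\ref{lem:count}
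gives $z_k\le1+\gamma_\delta T+\frac12(T+z_k)$, that is, $z_k\le M^*$. Hence
$k\,\P(T_k\le T)\le nM^*$, the spikes do not accumulate, and
$\E M_i(T)\le M^*$. The same absorption shows that every mean-field solution
satisfies $m_i(T)\le M^*$.

\medskip
\emph{An isolated neuron.} Let $I$ be a deterministic input with
$\TV_{[0,T]}(I)\le W(T+M^*)$. By Lemma~\ref{lem:count}, the mean spike count is
at most $M^*$. Denote by $S^s,p^s,\pi^s$ the objects associated with a neuron
started from $0$ at time $s$. The strong Markov property at the spikes shows
that the mean count has a density $N$, and that the law $u(t)$ of the potential
and $N$ satisfy
\begin{equation}\label{eq:renewal}
N(t)=p(t)+\int_0^tp^s(t)N(s)\,ds,\qquad
u(t)=S(t)\pi_t+\int_0^tS^s(t)\pi_t^s\,N(s)\,ds .
\end{equation}
Proposition~\ref{prop:one}(ii) yields $N\le C(1+M^*)=:N^*$.

Consider two such inputs $I$ and $\tilde I$ which are in addition
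$W(1+N^*)$-Lipschitz. Set $\rho(t)=\sup_{[0,t]}|I-\tilde I|$ and
$\Delta(t)=\int_0^t|N-\tilde N|$. By \eqref{eq:lip} and \eqref{eq:renewal},
\[
\Delta(t)\le C\int_0^t\rho(r)\,dr+C\int_0^t(t-s)|N-\tilde N|(s)\,ds
=C\int_0^t\big(\rho(r)+\Delta(r)\big)\,dr .
\]
Gr\"onwall's lemma, followed by the second identity in \eqref{eq:renewal},
gives for $\varphi\in\mathcal L$
\begin{equation}\label{eq:volterra}
\int_0^t|N-\tilde N|\,dr\le C\int_0^t\rho(r)\,dr,\qquad
|\langle u(t)-\tilde u(t),\varphi\rangle|\le C\rho(t).
\end{equation}

\emph{The fixed point.} Let $\mathcal S$ be the set of families $(m_i)$ of
nondecreasing $N^*$-Lipschitz functions from $[0,T]$ to $[0,M^*]$ which vanish
at $0$. It is complete for the uniform norm and contains every mean-field
solution. Map $(m_i)$ to the family of mean counts produced by the inputs
$\bar I_i$. This map sends $\mathcal S$ to itself. By \eqref{eq:volterra}, its
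$k$-th iterate is $(CWT)^k/k!$-Lipschitz. It therefore has a unique fixed
point.
\end{proof}

%======================================================================
\section{The mean-field limit for superlinear drifts}\label{sec:limit}

\subsection{The intensity of the spike trains}

Let $(\mathcal G_t)$ be the filtration generated by $M_1,\dots,M_n$. The inputs
are adapted to it. Let $s$ be the last spike of neuron $i$ strictly before $t$.
We define $\lambda_i(t)$ as the hazard rate of \eqref{eq:X} at time $t-s$,
computed for the initial law $\delta_0$ and the path $I_i(s+\cdot)-I_i(s)$. If
there is no such spike, we use $s=0$ and the initial law $\nu_i$. We define
$\pi_i(t)$ in the same way, from the last spike in $[0,t]$.

\begin{lemma}\label{lem:intensity}
Almost surely, no two neurons fire at the same time. The process $M_i$ has
$(\mathcal G_t)$-intensity $\lambda_i$. Given $\mathcal G_t$, the $V_i(t)$ are
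independent, with laws $\pi_i(t)$.
\end{lemma}

\begin{proof}
We prove by induction that, given $\mathcal G_{T_k}$ and on $\{T_k<\infty\}$,
the $V_i(T_k)$ are independent with laws $\pi_i(T_k)$. This is true for $k=0$.

Assume it at rank $k$. Continue each neuron after $T_k$ with the input produced
by the first $k$ spikes only. These inputs are $\mathcal G_{T_k}$-measurable,
so the resulting processes and their explosion times $\tau_i$ are conditionally
independent. Let $S_i$ and $p_i$ be the survival function and the density
computed with this input from the last reset of neuron $i$, or from time $0$ if
it has not fired. By the induction hypothesis and the Markov property of
\eqref{eq:X},
\[
\P(\tau_i>t\,|\,\mathcal G_{T_k})=\frac{S_i(t)}{S_i(T_k)},\qquad t\ge T_k .
\]
This function is positive and absolutely continuous by
Proposition~\ref{prop:one}. Hence the finite $\tau_i$ are distinct. The
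continued processes agree with the network before $T_{k+1}=\min_i\tau_i$, and
\[
\P\big(T_{k+1}\in dt,\ i\text{ fires}\,\big|\,\mathcal G_{T_k}\big)
=\frac{p_i(t)}{S_i(t)}\;\P\big(T_{k+1}\ge t\,\big|\,\mathcal G_{T_k}\big)\,dt .
\]
On $(T_k,T_{k+1}]$ we have $p_i/S_i=\lambda_i$. By the formula for the
compensator of a marked point process \cite[Theorem III.1.33]{JS}, this is the
intensity of $M_i$.

Now condition on $T_{k+1}=t$ and on the neuron $i$ that fires. The other
neurons remain independent, and each of them is conditioned only on
$\tau_j>t$. The undelayed kick translates its law by $w_{ji}$, which is also
the effect of the jump of $I_j$ on $\pi_j$. Neuron $i$ has law $\delta_0$. This
completes the induction. Conditioning instead on $T_k\le t<T_{k+1}$ gives the
last assertion.
\end{proof}

\subsection{Coupling with independent spike trains}

We use the Poisson inversion of \cite{BM}. Independently of the network, take
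independent Poisson measures $\tilde\Pi_i$ on $\R_+^2$ with intensity $dt\,dz$,
and independent uniform variables $U_{ik}$ on $(0,1)$. Let $\tau_{ik}$ be the
$k$-th spike of neuron $i$. Let $\Pi_i$ consist of the points
$(\tau_{ik},U_{ik}\lambda_i(\tau_{ik}))$, together with the points $(t,z)$ of
$\tilde\Pi_i$ such that $z>\lambda_i(t)$.

Let $\mathcal H_t$ be generated by the spikes, their marks $U_{ik}$ and the
$\tilde\Pi_i$, up to time $t$. By Lemma~\ref{lem:intensity}, each $\Pi_i$ has
$(\mathcal H_t)$-compensator $dt\,dz$, and no two points occur at the same
time. A marked point process with a continuous deterministic compensator is
Poisson \cite[Theorem II.4.8]{JS}. Thus the $\Pi_i$ are independent Poisson
measures, and
\[
M_i(t)=\Pi_i\big(\{(r,z):r\le t,\ z\le\lambda_i(r)\}\big).
\]
We define $\bar M_i$, one point after another, by
\[
\bar M_i(t)=\Pi_i\big(\{(r,z):r\le t,\ z\le\bar\lambda_i(r)\}\big),
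\]
where $\bar\lambda_i$ and $\bar\pi_i$ are defined like $\lambda_i$ and $\pi_i$,
from the input $\bar I_i$ and the last point of $\bar M_i$. By
Proposition~\ref{prop:one}, $\bar\lambda_i\le C$ on $[0,T]$. Each $\bar M_i$ is
a function of $\Pi_i$ alone, so these processes are independent. Since
$\bar S=\exp(-\int\bar\lambda)$, $\bar M_i$ has the law of the spike count of
the isolated neuron.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $D_i(t)$ be the number of spikes in $[0,t]$ that belong to exactly one of
$M_i$ and $\bar M_i$. Its intensity is $|\lambda_i-\bar\lambda_i|$. Set
\[
\rho_i(t)=\sup_{[0,t]}|I_i-\bar I_i|,\qquad
\mathsf R(t)=\max_i\E\rho_i(t),\qquad\mathsf D(t)=\max_i\E D_i(t).
\]
The last two functions are bounded on $[0,T]$ by Proposition~\ref{prop:wp}. For
a level $\Theta$ to be chosen, let
\[
\sigma_i=\inf\{t:\ D_i(t)\ge1\ \text{ or }\ \rho_i(t)\ge\Theta\}.
\]
Constants which depend on $\Theta$ are written $C_\Theta$.

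\medskip
\emph{Fluctuations of the independent trains.} We decompose
\[
\bar M_j(t)-m_j(t)=\Big(\bar M_j(t)-\int_0^t\bar\lambda_j\,dr\Big)
+\int_0^t\big(\bar\lambda_j-\E\bar\lambda_j\big)\,dr .
\]
The first terms are independent martingales with variance at most $C$. After
shifting them by $d_{ij}$, their weighted sum is still a martingale, and Doob's
inequality applies. The integrands in the second terms are independent,
centered and bounded. Therefore
\[
\E\sup_{t\le T}\Big|\sum_jw_{ij}(\bar M_j-m_j)(t-d_{ij})\Big|\le C\kappa .
\]
In the same way $\Psi_i:=\big|\sum_j|w_{ij}|(\bar M_j(T)-m_j(T))\big|$
satisfies $\E\Psi_i\le C\kappa$. Since $|M_j-\bar M_j|\le D_j$, we obtain
\begin{equation}\label{eq:step1}
\mathsf R(t)\le C\kappa+W\,\mathsf D(t).
\end{equation}

\emph{Before the time $\sigma_i$.} The trains $M_i$ and $\bar M_i$ have the same
spikes in $[0,t\wedge\sigma_i)$. These spikes cut it into intervals $[s,s')$.
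On each of them the two hazard rates are computed from the same initial law,
and the two shifted inputs differ by at most $2\rho_i\le2\Theta$. Estimate
\eqref{eq:lip} holds for every input path, so we can apply it pathwise, after
freezing $I_i-\bar I_i$ at its left limit at $s'$. Summing over the intervals,
we get
\[
\int_0^{t\wedge\sigma_i}|\lambda_i-\bar\lambda_i|\,dr
\le C_\Theta\int_0^t\rho_i(r)\,dr .
\]
The number of spikes does not enter this bound. If $\sigma_i\le t$, then
$\rho_i(t)\ge\Theta$ or $D_i(t\wedge\sigma_i)\ge1$. Hence
\begin{equation}\label{eq:step2}
\P(\sigma_i\le t)\le\frac{\mathsf R(t)}\Theta+C_\Theta\int_0^t\mathsf R(r)\,dr .
\end{equation}

\emph{After the time $\sigma_i$.} With $F=\{\sigma_i\le t\}$, we have
\[
D_i(t)\le\one_F\big(1+\bar M_i(t)-\bar M_i(\sigma_i)+M_i(t)-M_i(\sigma_i)\big).
\]
As $\bar\lambda_i\le C$, the increment of $\bar M_i$ contributes at most
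$C\,\P(F)$ to the expectation. For the increment of $M_i$, enlarge the
filtration of the network by adding all the $\tilde\Pi_j$ and $U_{jk}$ at time
$0$. Then $B_i$ is still a Brownian motion and $\sigma_i$ is a stopping time,
so Lemma~\ref{lem:count} applies between $\sigma_i\wedge t$ and $t$. Moreover
\[
\TV_{[0,t]}(I_i)\le WT+\sum_j|w_{ij}|M_j(t)
\le W(T+M^*)+\Psi_i+\sum_j|w_{ij}|D_j(t).
\]
We obtain $\E D_i(t)\le C\,\P(F)+C\kappa+\delta W\,\mathsf D(t)$. Since
$\delta W=\frac12$,
\begin{equation}\label{eq:step3}
\mathsf D(t)\le C_1\max_i\P(\sigma_i\le t)+C\kappa,
\end{equation}
where $C_1$ does not depend on $\Theta$.

\medskip
\emph{Closing the estimate.} We choose $\Theta=2WC_1$. Combining
\eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} gives
\[
\mathsf R(t)\le C\kappa+\tfrac12\mathsf R(t)+C\int_0^t\mathsf R(r)\,dr .
\]
Gr\"onwall's lemma yields $\mathsf R(T)\le C\kappa$. Then
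$\P(\sigma_i\le T)\le C\kappa$ and $\mathsf D(T)\le C\kappa$, which proves
\eqref{eq:main}.

\medskip
\emph{The potentials.} On $\{\sigma_i>t\}$, \eqref{eq:lip} gives
$|\langle\pi_i(t)-\bar\pi_i(t),\varphi\rangle|\le C\rho_i(t)$. Consequently
\begin{equation}\label{eq:pi}
\E|\langle\pi_i(t)-\bar\pi_i(t),\varphi\rangle|\le C\kappa .
\end{equation}
The $\bar\pi_i(t)$ are independent, and $\E\bar\pi_i(t)=u_i(t)$ by
\eqref{eq:renewal}. By Lemma~\ref{lem:intensity},
$\E\prod\varphi_i(V_i(t))=\E\prod\langle\pi_i(t),\varphi_i\rangle$. Replacing
$\pi_i$ by $\bar\pi_i$ one factor at a time gives \eqref{eq:chaos}. For
\eqref{eq:empirical}, we write at time $t$
\[
\varphi(V_i)-\langle u_i,\varphi\rangle
=\big(\varphi(V_i)-\langle\pi_i,\varphi\rangle\big)
+\langle\pi_i-\bar\pi_i,\varphi\rangle+\langle\bar\pi_i-u_i,\varphi\rangle .
\]
The first terms are centered, uncorrelated and have variance at most $1$. The
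same is true of the third terms. The second terms are bounded by \eqref{eq:pi}.
\end{proof}

\subsection{The limit equation}

We index the neurons by a signed version of the iterated degree measures of
Greb\'ik and Rocha \cite{GR}.

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
For a compact metric space $Z$, let $\mathcal M(Z)$ be the set of signed
measures on $Z$ of total variation at most $W$. It is compact and metrizable
for the weak-$*$ topology. Let $\Xi_0$ be the given finite set of pairs
$(\nu,\eta)$, and let $\Xi_{k+1}=\Xi_0\times\mathcal M(\Xi_k)$. The projection
$\Xi_1\to\Xi_0$ induces, by taking image measures repeatedly, continuous
surjections $\Xi_{k+1}\to\Xi_k$. Let $\Xi$ be their projective limit.

A point $\xi\in\Xi$ consists of a pair $(\nu_\xi,\eta_\xi)$ and a consistent
sequence of measures in the $\mathcal M(\Xi_k)$. By the Stone--Weierstrass and
Riesz theorems, this sequence defines a measure $w_\xi\in\mathcal M(\Xi)$ which
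depends continuously on $\xi$.

Let $m_\zeta(t)$ be continuous in $\zeta$ and uniformly Lipschitz in $t$. Then
$\int_0^t\eta_\xi+\int m_\zeta(t)\,w_\xi(d\zeta)$ is continuous in $\xi$,
uniformly in $t$. By \eqref{eq:volterra}, the fixed point argument of
Proposition~\ref{prop:wp} applies to continuous families indexed by $\Xi$. It
gives a solution for which $\xi\mapsto u_\xi(t)$ is weakly continuous.

For a finite network, define $\xi_i\in\Xi$ by
\[
\xi_i^0=(\nu_i,\eta_i),\qquad
\xi_i^{k+1}=\Big(\xi_i^0,\sum_jw_{ij}\delta_{\xi_j^k}\Big).
\]
Then $w_{\xi_i}=\sum_jw_{ij}\delta_{\xi_j}$, so $u_i=u_{\xi_i}$ by uniqueness.
Along a subsequence, $\frac1n\sum_i\delta_{\xi_i}$ converges to a probability
measure $\omega$, and \eqref{eq:empirical} gives the result.
\end{proof}

%======================================================================
\section{The leaky model with a finite threshold}\label{sec:LIF}

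A kick can now cause a spike immediately, so the spike trains need not have an
intensity. We use a comparison argument instead. Equation \eqref{eq:LIF} is
equivalent to
\begin{equation}\label{eq:exp}
e^tV_i(t)=V_i(0)+\sqrt2\int_0^te^s\,dB_i+\int_{[0,t]}e^s\,dI_i
-V_F\int_{[0,t]}e^s\,dM_i .
\end{equation}
In this section, constants depend only on $V_F,A,W,T$.

\subsection{Upper and lower neurons}

For $\beta\ge1$ and $\theta\in\R$, let $(V_i^\theta,M_i^\theta)$ be the isolated
neuron obtained by replacing $I_i$ by $\bar I_i$ in \eqref{eq:exp} and adding
$\theta e^{\beta t}$ to the right-hand side. It starts from $V_i(0)+\theta$, so
it may fire at time $0$, and it receives the additional current
$j(s)=\theta\beta e^{(\beta-1)s}$.

\begin{lemma}\label{lem:gain}
There is $C_2$, independent of $\beta$, and for each $\beta\ge1$ there is
$\eps_0(\beta)>0$, such that
\[
|\E M_i^\theta(t)-m_i(t)|\le C_2\,\beta^{-1/4}|\theta|e^{\beta t}
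\qquad\text{for }t\le T,\ |\theta|\le\eps_0(\beta).
\]
\end{lemma}

\begin{proof}
We omit the index $i$ and assume that $|\theta|\beta e^{\beta T}\le1$. Consider
a neuron started from $x$, with a current $\hat J$ equal to $J$ or to $J+j$.
This current is bounded by $W(1+A)+1$. The potential is nonnegative just after
a spike. Writing \eqref{eq:exp} at the last spike, we get
\begin{equation}\label{eq:path}
V_FM(t)\le\big(x+Z(t)\big)_+,\qquad
Z(t)=\sup_{r\le t}\int_0^re^s\big(\sqrt2\,dB+\hat J\,ds\big),\qquad
\E Z(t)^2\le Ct .
\end{equation}

\emph{The shift of the initial datum.} Let $\phi(x)$ be the mean count at time
$t$ with the current $J+j$, starting from $x$. By \eqref{eq:path}, there is no
spike when $x<V_F-Z(t)$. Since the initial density is $A$-Lipschitz, shifting
it by $\theta$ changes the mean count by at most
\[
A|\theta|\int_{-\infty}^{V_F+|\theta|}\phi(x)\,dx
\le A|\theta|\,\E\Big[(Z(t)+|\theta|)\Big(1+\frac{Z(t)+|\theta|}{V_F}\Big)\Big]
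\le C|\theta|\big(\sqrt t+|\theta|\big).
\]
Notice that $\sqrt t\le\beta^{-1/2}e^{\beta t}$.

\medskip
\emph{The additional current.} The variable $G=2^{-1/2}\int_0^tj\,dB$ is
Gaussian, with variance $v\le\theta^2\beta e^{2\beta T}\le1$, and
$\|e^{G-v/2}-1-G\|_{L^2}\le v$. By Girsanov's theorem, the current $j$ changes
the mean count by
\[
\E\big[\bar M(t)(e^{G-v/2}-1)\big]=\E[\bar M(t)G]+O(v).
\]
Let $0\le s\le t$. The strong Markov property at the first spike after $s$,
\eqref{eq:path} and the bound $N\le A$ give
\[
\E\big(\bar M(t)-\bar M(s)\big)^2\le C\,\P\big(\bar M(t)>\bar M(s)\big)
\le C(t-s).
\]
As this increment is an integer, its $L^{4/3}$ norm is at most $C(t-s)^{3/4}$.

Set $s_k=(t-k/\beta)_+$, and let $G_k$ be the contribution of $(s_k,s_{k-1}]$
to $G$. It is centered and independent of $\bar M(s_k)$, and
$\|G_k\|_{L^4}\le C|\theta|\beta^{1/2}e^{\beta t-k}$. By H\"older's inequality,
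\[
|\E[\bar M(t)G]|\le\sum_{k\ge1}\big|\E[(\bar M(t)-\bar M(s_k))G_k]\big|
\le C\beta^{-1/4}|\theta|e^{\beta t}\sum_{k\ge1}k^{3/4}e^{-k}.
\]
The terms which are quadratic in $\theta$ are absorbed by choosing
$\eps_0(\beta)$ small.
\end{proof}

\subsection{Control of the cascades}

\begin{proof}[Proof of Theorem~\ref{th:LIF}]
Set $c_0=e^{-T}/8$ and fix $\beta\ge1$ such that $WC_2\beta^{-1/4}\le c_0$. Let
$\eps\le\eps_0(\beta)$, and write $(V_i^\pm,M_i^\pm)$ for the neurons with
$\theta=\pm\eps$.

\medskip
\emph{The event $\Omega_\eps$.} Take a grid $(t_k)$ of $[0,T]$ with at most
$C/\eps$ points, whose mesh $\varsigma$ satisfies
$WA\varsigma\le c_0\eps/2$ and $e^{\beta\varsigma}\le\frac32$. For given $i$
and $k$, consider numbers $y_j$ such that
\begin{equation}\label{eq:box}
M_j^-(t_{k-1}-d_{ij})\le y_j\le M_j^+(t_k-d_{ij}),\qquad j=1,\dots,n.
\end{equation}
Choosing the endpoints according to the signs of the weights gives an upper and
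a lower bound $\Sigma_{ik}^\pm$ for $\sum_jw_{ij}y_j$. Each bound is a sum of
independent variables with coefficients $w_{ij}$, and these variables are
uniformly sub-Gaussian by \eqref{eq:path}. Let $\Omega_\eps$ be the event that
$|\Sigma_{ik}^\pm-\E\Sigma_{ik}^\pm|\le c_0\eps$ for all $i$ and $k$.
Hoeffding's inequality for sub-Gaussian variables and a union bound give the
stated estimate on $\P(\Omega_\eps)$.

Let $t\in(t_{k-1},t_k]$. By Lemma~\ref{lem:gain} and the choice of the mesh,
$\E\Sigma_{ik}^\pm$ is within $2c_0\eps e^{\beta t}$ of
$\sum_jw_{ij}m_j(t-d_{ij})$. On $\Omega_\eps$, \eqref{eq:box} therefore implies
\begin{equation}\label{eq:boxbound}
\Big|\sum_jw_{ij}\big(y_j-m_j(t-d_{ij})\big)\Big|\le3c_0\eps e^{\beta t}.
\end{equation}

\emph{Comparison.} We claim that on $\Omega_\eps$
\begin{equation}\label{eq:bracket}
M_i^-\le M_i\le M_i^+\qquad\text{on }[0,T],\text{ for all }i.
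\end{equation}
While this holds the number of spikes is finite, so the network is defined.
Suppose that the claim fails. Following the order of the spikes inside
cascades, there is a first moment, at a time $t>0$, at which one of the
following occurs:
\begin{enumerate}
\item[(a)] a spike makes some $M_i$ exceed $M_i^+(t)$;
\item[(b)] the cascade at time $t$, possibly empty, ends with
$M_i(t)<M_i^-(t)$ for some $i$.
\end{enumerate}
Until this moment, the counts which enter the inputs satisfy \eqref{eq:box}.
Hence $|I_i-\bar I_i|(s)\le3c_0\eps e^{\beta s}$ for $s\le t$, where at $s=t$
we use the current counts. Integration by parts gives
\[
\Big|\int_{[0,t]}e^s\,d(I_i-\bar I_i)\Big|
\le6c_0e^T\eps e^{\beta t}<\eps e^{\beta t}.
\]
In case (a), just before the spike, $M_i$ equals $M_i^+(t)$, and each spike of
$M_i^+$ is no later than the spike of $M_i$ with the same rank. Thus
$\int e^s\,dM_i\ge\int e^s\,dM_i^+$, and \eqref{eq:exp} yields
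$V_i<V_i^+(t)<V_F$. The neuron cannot fire, a contradiction.

In case (b), $t$ is a spike of $M_i^-$ and $M_i(t)=M_i^-(t^-)$. Each spike of
$M_i$ is no later than the spike of $M_i^-$ with the same rank. Then
\eqref{eq:exp} yields $V_i(t)>V_i^-(t^-)=V_F$. The cascade has not ended, again
a contradiction. This proves \eqref{eq:bracket}.

\medskip
\emph{Conclusion.} The bound on the inputs follows from \eqref{eq:boxbound}.
The same comparison shows that $M_i^-\le\bar M_i\le M_i^+$. Thus on
$\Omega_\eps$ we have $|M_i-\bar M_i|\le M_i^+-M_i^-$, and the mean of the
right-hand side is at most $C\eps$ by Lemma~\ref{lem:gain}. Finally, we
subtract the identities \eqref{eq:exp} for $V_i$ and $\bar V_i$ and integrate
by parts. This gives the bound on the potentials.
\end{proof}

\subsection{Failure of the limit for small degrees}

The example is a ring of groups of neurons, in which a rare fluctuation in one
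group spreads to the others. This is the nucleation mechanism known from
bootstrap percolation \cite{AL}.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $b=V_F/2$, $a=b/20$, $\eta_i=0$ and $d_{ij}=0$. Take a smooth initial
density supported in $[V_F-2a,V_F-a]$. We use the following case of
\cite[Theorem 4.1]{DIRT1}, after rescaling space and time: if $0<b<V_F$ and the
initial density vanishes near $V_F$, then the one-population equation with
connectivity $b$ has a solution with $m\in C^1([0,T_1])$, for some $T_1>0$.

Arrange the neurons in $n/K$ groups of size $K$, placed on a cycle. Set
$w_{ij}=b/K$ when the group of $j$ precedes that of $i$, and $w_{ij}=0$
otherwise. Then $m_i=m$ is a mean-field solution. The network has finitely many
spikes on bounded intervals. Indeed, writing \eqref{eq:exp} at the last spike
of each neuron and summing over $i$ bounds $(V_F-b)\sum_i\int e^s\,dM_i$ in
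terms of the initial data and the noises.

Consider the independent and identically distributed variables
\[
U_i=e^{-T}\Big(V_i(0)+\sqrt2\int_0^Te^s\,dB_i\Big),
\]
and set $q=\P(U_i\ge V_F)$ and $r=\P(U_i<V_F-e^{-T}b/2)$. The Gaussian part of
$U_i$ has variance $1-e^{-2T}$. Hence
\[
\liminf_{T\to0}T\log q\ge-a^2,\qquad\limsup_{T\to0}T\log r\le-16a^2 .
\]
We fix $T\le T_1$ so small that $2\sqrt r\le q/2$ and $m(T)\le\frac18$.

Call a group a \emph{seed} if $U_i\ge V_F$ for all its neurons. This has
probability $q^K$. Call it a \emph{barrier} if $U_i<V_F-e^{-T}b/2$ for more
than half of its neurons. This has probability at most
$2^Kr^{K/2}\le(q/2)^K$. Call it \emph{active} if at least half of its neurons
fire in $[0,T]$.

Suppose that neuron $i$ does not fire in $[0,T]$, while a fraction $f$ of the
preceding group does. By \eqref{eq:exp},
\[
V_F>V_i(T)\ge U_i+e^{-T}bf .
\]
Therefore every seed is active, and a group which follows an active group is
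active unless it is a barrier.

Explore the cycle backwards, beginning with a given group. This group is active
if we meet a seed before any barrier. The probability that this does not happen
is at most $2^{-K}+(1-q^K)^{n/K}$. With $c=1/(2\log(1/q))$ we have
$q^K\ge n^{-1/2}$, so this bound tends to $0$. By symmetry inside the groups,
$\liminf\min_i\P(M_i(T)\ge1)\ge\frac12$.
\end{proof}

%======================================================================
\section{Conclusion}

With a superlinear drift, the mean-field description holds for every neuron of
every network with small weights and bounded absolute row sums. With a finite
threshold it holds while the activity is bounded, provided that the degree is
large compared with $\log n$, and it can fail for smaller degrees.

Some questions remain open. Our constants depend on $T$, and estimates uniform
in time would require stability properties of \eqref{eq:MF}. We have assumed
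independent initial potentials, whereas \cite{JZ} allows correlations for the
soft threshold. Theorem~\ref{th:LIF} says nothing after a blow-up of the
activity. Finally, we have treated neither balanced networks, whose weights are
of order $K^{-1/2}$, nor neurons with an adaptation variable, for which a spike
does not reset the whole state.

%======================================================================
\appendix
\section{The equation with a truncated drift}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
On a compact interval before $\tau$, the path $X$ is bounded, so it coincides
with $X^R$ for $R$ large. This settles the case $\tau>t$.

Let $\tau\le t$. Set $Z=\sqrt2B+I$, $z=\sup_{[0,t]}|Z|$ and $y_R=X^R-Z$, so that
$\dot y_R=h_R(y_R+Z)$. Fix $M>\max(X_0,x_1+z)$, and let $t_M<\tau$ be the first
time at which $X-Z=M$. For $R$ large, $y_R(t_M)=M$. After $t_M$ we have
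$h_R(y_R-z)\le\dot y_R\le R$, and $\dot y_R=R$ once $y_R\ge x_R+z$. Since
$h_R\ge\frac12\min(h,R)$ on $[x_1,\infty)$, the time spent below this level
after $t_M$ is at most
\[
\int_{M-z}^{x_R}\frac{dy}{h_R(y)}
\le2\int_{M-z}^\infty\frac{dy}{h(y)}+\frac{2x_R}R .
\]
As $x_R=o(R)$, all limit points of $y_R(t)/R$ lie between
$t-t_M-2\int_{M-z}^\infty dy/h$ and $t-t_M$. We let $M\to\infty$, so that
$t_M\to\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BV}]
\emph{The coefficients.} Let $q=H_R'/H_R$ and $k=h_Rq-h_R'$. For $R$ large,
$h_R=h$ and $H_R=H$ on $[-x_1,x_1]$. For $|x|\ge x_1$ we have $H_R=h_R$, hence
$k=0$, and
\[
q=\vartheta(h/R)\,\ell,\qquad
q'=\vartheta(h/R)\,\ell'+\vartheta_1(h/R)\,\ell^2,\qquad
\vartheta(z)=\frac{z\psi'(z)}{\psi(z)},\quad\vartheta_1(z)=z\vartheta'(z).
\]
The functions $\vartheta$, $\vartheta_1$ and $\psi(z)/z$ have bounded variation
on $(0,\infty)$. By \eqref{eq:H}, on each tail $h$ is monotone and $\ell,\ell'$
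have bounded variation. Therefore, uniformly in $R$,
\begin{equation}\label{eq:coef}
\|q\|_{BV}+\|q'\|_{BV}+\|k\|_{BV}+\|h_R'/H_R\|_{BV}+\|H_R/H\|_{BV}\le C .
\end{equation}
Estimate \eqref{eq:shift} follows from \eqref{eq:coef} and the identity
\[
\frac{h_R(y+a)-h_R(y)}{H_R(y)}
=\int_0^a\frac{h_R'}{H_R}(y+s)\exp\Big(\int_0^sq(y+s')\,ds'\Big)\,ds .
\]

\emph{The weighted $BV$ estimate.} Set $J=I'$ and let $U$ solve
\begin{equation}\label{eq:U}
\partial_tU+\partial_y\big((h_R+J)U\big)-\partial_y^2U=f .
\end{equation}
The coefficients are smooth, and constant in $y$ outside a compact set. For
smooth, compactly supported data, the solution is thus smooth and rapidly
decreasing. The function $g=H_RU$ satisfies
\[
\partial_tg+(h_R+J+2q)\,\partial_yg-\partial_y^2g=cg+H_Rf,
\qquad c=q^2-q'+Jq+k,
\]
and $\|c(t)\|_{BV}\le C(1+|J(t)|)$ by \eqref{eq:coef}. Differentiating in $y$,
we see that $\partial_yg$ solves a Fokker--Planck equation with source
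$\partial_y(cg+H_Rf)$. By $L^1$ contraction,
\[
\|\partial_yg(t)\|_1\le\|\partial_yg(0)\|_1
+\int_0^t\big(C(1+|J|)\,\|g\|_{BV}+\|H_Rf\|_{BV}\big)\,dr .
\]
As $g$ is integrable, $\|g\|_{BV}\le2\|\partial_yg\|_1$. Gr\"onwall's lemma and
$\int_0^T|J|\le\Lambda$ give
\begin{equation}\label{eq:BVest}
\|H_RU(t)\|_{BV}
\le C\Big(\|H_RU(0)\|_{BV}+\int_0^t\|H_Rf(r)\|_{BV}\,dr\Big).
\end{equation}
By approximation and lower semicontinuity, \eqref{eq:BVest} holds for all
integrable data for which its right-hand side is finite. Since
$H_Ru^0=(H_R/H)\,Hu^0$, the solution issued from the part $u^0$ of $\nu$ can be
included in $u^{\rm r}$.

\medskip
\emph{The compactly supported part.} By superposition it remains to treat
$\nu=\delta_x$ with $|x|\le A$. Let $\zeta\in C_c^\infty((-1,1))$ be equal to
$1$ near $0$, and set
\[
G_t(z)=\frac{\zeta(z)\,e^{-z^2/4t}}{\sqrt{4\pi t}},\qquad
\alpha(t)=x+I(t),\qquad\xi(t)=\alpha(t)+\int_0^th(\alpha(r))\,dr .
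\]
We define $u^{\rm s}(t,y)=G_t(y-\xi(t))$. Its support lies in a fixed interval
$[-L,L]$, on which $h_R=h$ and $H_R=H$ for $R\ge R_0$. Moreover
$\|u^{\rm s}(t)\|_{BV}\le Ct^{-1/2}$. This function solves \eqref{eq:U} with
initial datum $\delta_x$ and source
\[
f=(\partial_tG_t-G_t'')(y-\xi(t))
+\partial_y\big[\big(h(y)-h(\alpha(t))\big)u^{\rm s}\big].
\]
The first term involves only derivatives of $\zeta$, which vanish near $0$, so
it is bounded in $BV$. On the support of $u^{\rm s}$ we have
$|h(y)-h(\alpha(t))|\le C(|y-\xi(t)|+t)$. Hence
\[
\|H_Rf(t)\|_{BV}\le C\big(1+\|G_t'\|_1+\|(|z|+t)G_t''\|_1\big)\le Ct^{-1/2}.
\]
The remainder $u^{\rm r}$ solves \eqref{eq:U} with zero initial datum and source
$-f$. Estimate \eqref{eq:BVest} gives $\|H_Ru^{\rm r}(t)\|_{BV}\le C$, which
completes the proof of \eqref{eq:split}.
\end{proof}

\end{document}
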